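\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{Homeo}_+(S^1)}
\newcommand{\HZ}{\mathrm{Homeo}_{\mathbb Z}(\mathbb R)}

\title{The $ADE$ link conjecture holds for left-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the left-orderability part of the $ADE$ link conjecture: if a prime, fibred, strongly quasipositive link is not an $ADE$ link, then all of its cyclic branched covers have left-orderable fundamental groups. The Seifert and hyperbolic cases are due to Boyer, Gordon and Hu. We settle the toroidal case by making the orbifold group of the link act on the circle with prescribed rotation numbers on the meridians. The method also proves new cases of their conjecture on branched covers of toroidal links, including the case of graph links.
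\end{abstract}

\maketitle

\section{Introduction}

Call a closed $3$-manifold $LO$ if its fundamental group is non-trivial and has a total order preserved by left multiplication, $CTF$ if it carries a co-orientable taut foliation, and $NLS$ if it is not a Heegaard Floer $L$-space. The $L$-space conjecture predicts that the three properties coincide for orientable irreducible manifolds \cite{BGW,Ju}. Cyclic branched covers of links are one of its main testing grounds.

All links below lie in $S^3$ and are non-split and non-trivial. Let $L=K_1\cup\dots\cup K_m$ have exterior $X$ and oriented meridians $\mu_1,\dots,\mu_m$. Every epimorphism $\psi:\pi_1(X)\to\Z/n$ which is non-zero on each $\mu_j$ determines a {\it cyclic branched cover} $\Sigma_\psi(L)\to S^3$. The {\it canonical} cover $\Sigma_n(L)$ of an oriented link is the case $\psi(\mu_1)=\dots=\psi(\mu_m)=1$.

Plumbing positive Hopf bands along a simply laced Dynkin diagram gives a fibred strongly quasipositive link, called an {\it $ADE$ link}. Its double branched cover has finite fundamental group, and so has none of the three properties. Extending a conjecture of Boileau, Boyer and Gordon \cite{BBG}, Boyer, Gordon and Hu proposed that there are no other exceptions.

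\begin{conjecture}[The $ADE$ link conjecture; Conjecture 1.2 in \cite{BGH3}]
\label{conj: ade}
Every cyclic branched cover of a prime, fibred, strongly quasipositive link other than an $ADE$ link is $LO$, $CTF$ and $NLS$.
\end{conjecture}

By Thurston's work, $X$ is Seifert fibred, hyperbolic or toroidal. Boyer, Gordon and Hu proved Conjecture \ref{conj: ade} in the first case \cite{BGH3}, and its $LO$ part in the second \cite{BGH2}. For a prime toroidal link, they showed that the canonical covers are $LO$ provided that some essential torus in $X$ is not a Heegaard torus of $S^3$ \cite[Theorem 2.12]{BGH1}. This covers all satellite knots. It says nothing about non-canonical covers, or about links all of whose essential tori are Heegaard tori. Such links arise, for instance, when both components of a Hopf link are replaced by closed positive braids which are pseudo-Anosov.

In this article we deal with all the remaining cases of the $LO$ part.

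\begin{theorem}
\label{thm: ade}
Let $L$ be a prime, fibred, strongly quasipositive link. Then every cyclic branched cover $\Sigma_\psi(L)$ is $LO$ if and only if $L$ is not an $ADE$ link.
\end{theorem}

We deduce this from a result about a second conjecture, which extends a conjecture of Gordon and Lidman from knots to links.

\begin{conjecture}[Conjecture 2.11 in \cite{BGH1}]
\label{conj: toroidal}
The cyclic branched covers of a prime oriented toroidal link are $LO$ and $CTF$.
\end{conjecture}

A {\it decomposition} of $X$ is a non-empty finite family of disjoint incompressible tori, the {\it cut tori}, which split $X$ into hyperbolic and Seifert fibred {\it pieces}, none homeomorphic to $T^2\times I$. Every toroidal link has one: take the JSJ tori, or a single essential torus if $X$ is Seifert fibred. The components of $\partial X$ are called {\it link tori}. A piece is {\it admissible} if either
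\begin{itemize}
\item it is Seifert fibred, and the fibre is not a meridian on any of its link tori; or
\item it is hyperbolic, and carries a pseudo-Anosov flow whose degeneracy slope is not a meridian on any of its link tori (see \S\ref{subsec: flows}).
\end{itemize}
No condition on slopes is imposed along the cut tori. When $L$ is prime, every Seifert piece is admissible (Lemma \ref{lemma: prime}).

\begin{theorem}
\label{thm: main}
If the exterior of $L$ has a decomposition into admissible pieces, then every cyclic branched cover $\Sigma_\psi(L)$ is $LO$.
\end{theorem}

\begin{corollary}
\label{cor: families}
Every cyclic branched cover of $L$ is $LO$ in each of the following cases.
\begin{enumerate}
\item[{\rm (1)}] $L$ is prime, fibred and toroidal, and its monodromy has non-zero fractional Dehn twist coefficient at each boundary component that lies on a pseudo-Anosov part of the Nielsen--Thurston decomposition.
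\item[{\rm (2)}] $L$ is obtained from the Hopf link by replacing each component with an arbitrary closed braid on at least two strands.
\item[{\rm (3)}] $L$ is prime and toroidal, and $X$ is a graph manifold.
\end{enumerate}
In case {\rm (3)} the covers are also $CTF$ and $NLS$. Hence Conjectures \ref{conj: ade} and \ref{conj: toroidal} hold in full for graph links.
\end{corollary}

Under a homological hypothesis, one side of a Heegaard torus may be arbitrary.

\begin{theorem}
\label{thm: one side}
Let $L$ be a prime oriented link with a decomposition in which some cut torus splits $S^3$ into solid tori $V_1$ and $V_2$. Suppose that the pieces in $V_2$ are admissible. If $n\geq 2$ divides the total winding number of $L\cap V_1$ in $V_1$, then $\Sigma_n(L)$ is $LO$.
\end{theorem}

\begin{remark}[The method]
Our method has features in common with the proof by Boyer, Gordon and Hu that toroidal $3$-manifolds have circularly orderable fundamental groups \cite{BGH4}. They obtain a circular order by finding a cyclic cover which is $LO$ (compare \cite{BaC}). In the delicate case, they order the cover using a circle action of one side of the torus in which the torus group has a fixed point, having arranged that the two longitudes lift to slopes at distance one.

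For us the cyclic cover is given, so we look for a circle action of the orbifold group adapted to that cover. We construct an invariant circular order on the {\it cosets} of the torus groups in each piece. Such orders can be assembled along the Bass--Serre tree without matching any slopes. Theorem \ref{thm: one side} combines this with the distance one argument of \cite{BGH4}.

Other ingredients are also borrowed. Rotation numbers are adjusted by a version of the recalibration of \cite{BGH2}, which descends from the flipping construction of \cite{CD}. The passage from rotation numbers to branched covers follows \cite{Hu,BGH2}. Orders built from local orders on a tree appear in \cite{DS,BS}, and circular orders on the cusps of a hyperbolic manifold appear in \cite{FSS}.
\end{remark}

We end the introduction with what is left open. Beyond graph links, we prove nothing about the $CTF$ and $NLS$ parts of Conjecture \ref{conj: ade}. Nor do we prove the $LO$ part of Conjecture \ref{conj: toroidal} in general. One difficulty is the existence of flows on pieces which do not fibre. Gabai and Mosher announced that such flows exist, but a complete proof has not appeared (see \cite{LT}), and we do not use their result. The other difficulty is meridional degeneracy.

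\begin{question}
Let $L$ be a prime fibred toroidal link whose monodromy has fractional Dehn twist coefficient zero at a boundary component of a pseudo-Anosov part. Is $\Sigma_n(L)$ $LO$ for every $n\ge 2$?
\end{question}

\subsection*{Organisation}
In \S\ref{sec: background} we collect what we need about circular orders, flows and slope detection. The circular orders are built in \S\ref{sec: construction}, first on single pieces and then on their unions. The results stated above are proved in \S\ref{sec: proofs}.

\section{Background material}
\label{sec: background}

\subsection{Circular orders and circle actions}

\begin{definition}
A {\it circular order} on a set $\Omega$ is a function $c:\Omega^3\to\{0,\pm1\}$ which vanishes exactly on the triples with a repeated entry and satisfies the cocycle identity
\[
c(x_2,x_3,x_4)-c(x_1,x_3,x_4)+c(x_1,x_2,x_4)-c(x_1,x_2,x_3)=0 .
\]
Let $r=a/q\in(0,1)$ be in lowest terms, and let $g$ be an automorphism of $(\Omega,c)$ with $g^q=1$. We say that $g$ {\it rotates $\Omega$ by $r$} if some orbit $\{g^i\omega\}$ has $q$ points and the map $g^i\omega\mapsto ir\in\R/\Z$ preserves circular order.
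\end{definition}

The cocycle identity is linear and is preserved under pull-back by any map of sets. We use both facts repeatedly.

\begin{lemma}
\label{lemma: cyclic}
Let $t\in\Z/N$ have order $q$, and let $r=a/q\in(0,1)$ be in lowest terms. Then $\Z/N$ has a translation-invariant circular order which translation by $t$ rotates by $r$.
\end{lemma}

\begin{proof}
The elements $t$ and $aN/q$ of $\Z/N$ have the same order, so $ut=aN/q$ for some unit $u$. Pull back the standard circular order by multiplication by $u$.
\end{proof}

\begin{lemma}
\label{lemma: tree}
Let $G$ act without inversions on a tree. Suppose that the set of edges at each vertex $v$ is given a circular order $c_v$, and that this family of orders is $G$-invariant. Then the set of all edges and ends of the tree has a $G$-invariant circular order. An element of order $q$ which fixes $v$ and rotates the edges at $v$ by $a/q$ also rotates, by $a/q$, the orbit of some edge and, if there are ends, the orbit of some end beyond an edge at $v$ that leads to an end.
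\end{lemma}

\begin{proof}
Orient the edges $G$-invariantly and attach an infinite ray at the midpoint of each. Order the three directions at a midpoint as (backwards, along the ray, forwards). The edges and ends of the old tree can now be regarded as ends of the new one.

For a vertex $v$ of the new tree, let $\sigma_v$ send each end to its direction at $v$. Three distinct ends have three distinct directions at exactly one vertex. Hence $\sum_v\sigma_v^*c_v$ is a well-defined $G$-invariant cocycle which is $\pm1$ on distinct triples and $0$ on the others. Points lying in distinct directions at $v$ are ordered as those directions are.

For the last statement, note that a finite order automorphism of a circularly ordered set which has a fixed point preserves a linear order, and so is trivial. Thus the element permutes the edges at $v$ in orbits of size $q$. These orbits interlace, so each is rotated by $a/q$. The same is then true of the orbit of any edge or end lying in one of these directions.
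\end{proof}

Suppose that $G$ preserves a circular order on a non-empty countable set $\Omega$. The lexicographic circular order on $\Omega\times\Q$ is countable and dense, hence isomorphic to $\Q/\Z$, and its automorphisms extend uniquely to $S^1$. This gives the {\it dynamic realisation} $\rho:G\to\HS$, together with an equivariant order-preserving embedding $\Omega\to S^1$. If $g$ rotates $\Omega$ by $r$, then $\rho(g)$ has rotation number $r$.

Let $\HZ$ be the group of lifts to $\R$ of elements of $\HS$, and let $\tau:\HZ\to\R$ be the translation number. It is invariant under conjugation and is a homomorphism on abelian subgroups. An element with $\tau>0$ moves every point upwards \cite[\S5]{Gh}. The next lemma is essentially in \cite{Hu,BGH2}.

\begin{lemma}
\label{lemma: lift}
Let $X'$ be the exterior of a link in $S^3$ with meridians $m_i$. Let $\rho:\pi_1(X')\to\HS$ and $\phi:\pi_1(X')\to\R$ be homomorphisms such that $\rho(m_i)$ has rotation number $\phi(m_i)$ mod $1$ for each $i$. Then $\rho$ has a lift $\tilde\rho$ to $\HZ$ with $\tau(\tilde\rho(m_i))=\phi(m_i)$. The formula
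\[
\sigma(g)(x)=\tilde\rho(g)(x)-\phi(g)
\]
defines a homomorphism $\sigma:\phi^{-1}(\Z)\to\HZ$ which lifts the restriction of $\rho$. If $\rho(m_i)^q=1$, then $\sigma$ kills every conjugate of $m_i^q$.
\end{lemma}

\begin{proof}
Send each Wirtinger generator $x$ to the lift of $\rho(x)$ with translation number $\phi(x)$. The two sides of a relation $x'=yxy^{-1}$ are sent to lifts of the same homeomorphism with the same translation number, so they agree. This defines $\tilde\rho$. Integer translations are central in $\HZ$, so $\sigma$ is a homomorphism. Finally, if $\rho(m_i)^q=1$, then $\tilde\rho$ sends every conjugate of $m_i^q$ to translation by the integer $q\phi(m_i)$.
\end{proof}

\subsection{Pseudo-Anosov flows}
\label{subsec: flows}

Let $Y$ be a compact oriented $3$-manifold bounded by tori $T_i$. As in \cite[\S2.1]{BGH2}, a {\it pseudo-Anosov flow on $Y$} is a pseudo-Anosov flow on its interior which, in each end, is modelled on a punctured neighbourhood of a closed orbit with one or more prongs. The stable prongs meet $T_i$ in a family $\delta_i$ of parallel curves, the {\it degeneracy locus}. Its slope is the {\it degeneracy slope}.

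The basic example is the suspension of a pseudo-Anosov homeomorphism. There the degeneracy slope is never the slope of the boundary of the fibre. At a binding component of an open book, it is the meridian exactly when the fractional Dehn twist coefficient is zero \cite[\S2.3]{BGH2}.

Choose slopes $\alpha_i$ on $T_i$ and integers $k_i\geq1$ with $k_i|\alpha_i\cdot\delta_i|\geq2$. Let $\mathcal O$ be the closed orbifold obtained by filling each $T_i$ along $\alpha_i$ and giving the core cone order $k_i$. We use the following standard facts. Part (1) is Fried's construction \cite{Fr}; see \cite[\S3]{BGH2} for orbifolds. For part (2), see \cite[Proposition 4.2]{FM} and \cite{BM}.

\begin{proposition}
\label{prop: flows}
Suppose that $\mathcal O$ is finitely covered by a manifold $N$.
\begin{enumerate}
\item[{\rm (1)}] The flow induces a flow on $\mathcal O$ for which the cores are closed orbits. Its lift to $N$ is pseudo-Anosov, with $k_i|\alpha_i\cdot\delta_i|$ stable prongs along each lift of the $i$-th core.
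\item[{\rm (2)}] The orbit space $\Pi$ of the flow on the universal cover $\widetilde N$ is a plane, and $\widetilde N\to\Pi$ is an $\R$-bundle. If $s\in\Pi$ is a lift of a closed orbit with $p$ prongs, then its stable leaf in $\Pi$ is a union of $p$ properly embedded rays meeting only at $s$. This leaf contains no other lift of a closed orbit.
\end{enumerate}
\end{proposition}

\subsection{Slope detection and gluing}

This subsection is needed only for Theorem \ref{thm: one side}. A {\it knot manifold} is a compact, connected, orientable, irreducible $3$-manifold $M$ bounded by one incompressible torus. We recall that a compact, orientable, irreducible $3$-manifold with positive first Betti number has left-orderable fundamental group \cite{BRW}.

A left-order on $\Z^2$ has a {\it slope}, namely the line separating its positive and negative elements. A slope $\alpha$ on $\partial M$ is {\it $LO$-detected} if there is a left-order on $\pi_1(M)$ all of whose conjugates restrict to orders of slope $\alpha$ on $\pi_1(\partial M)$.

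\begin{proposition}[\cite{BC24}; see Theorem 1.1 in \cite{BGH1}]
\label{prop: gluing}
If two knot manifolds are glued along their boundaries so as to identify two $LO$-detected rational slopes, then the result is $LO$.
\end{proposition}

\begin{lemma}[cf. Proposition 6.10 in \cite{BGH1}]
\label{lemma: detect}
Let $M$ be a knot manifold and $\sigma:\pi_1(M)\to\HZ$ a homomorphism. If $\tau\circ\sigma$ is not identically zero on $\pi_1(\partial M)$ but vanishes on the slope $\alpha$, then $\alpha$ is $LO$-detected.
\end{lemma}

\begin{proof}
Order $\pi_1(M)$ by the position of $\sigma(g)(0)$, breaking ties with a left-order on the stabiliser of $0$. An element with $\tau\circ\sigma>0$ moves every point upwards, as do its conjugates. It is therefore positive in every conjugate of this order. On $\pi_1(\partial M)$ these elements fill an open half-plane bounded by $\alpha$.
\end{proof}

\section{Construction of the circular orders}
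\label{sec: construction}

Fix a link $L$, a decomposition of its exterior $X$, and an epimorphism $\psi:\pi_1(X)\to\Z/n$ which is non-zero on each meridian. Let $r_j\in(0,1)$ represent $\psi(\mu_j)/n$ mod $1$. The denominator $n_j\geq2$ of $r_j$ is the order of $\psi(\mu_j)$.

For a connected union $X'$ of pieces, set
\[
G_{X'}=\pi_1(X')\big/\big\langle\!\big\langle\, \mu_j^{n_j} : \partial N(K_j)\subset X'\,\big\rangle\!\big\rangle .
\]
This is the fundamental group of the orbifold $O_{X'}$ obtained by filling the link tori of $X'$ along their meridians, with cone orders $n_j$. In particular, $\pi_1(\Sigma_\psi(L))$ is the kernel of the map $G_X\to\Z/n$ induced by $\psi$.

For a piece $Y$ and a cut torus $T\subset\partial Y$, let $P_T$ be the image of $\pi_1(T)$ in $G_Y$. The non-empty set
\[
\Omega_Y=\bigsqcup_T G_Y/P_T
\]
indexes the boundary components of the universal cover of $O_Y$. Our aim is to order it circularly.

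A Seifert piece has planar base, since $S^3$ contains no Klein bottle and no non-separating torus. As the piece is neither a solid torus nor $T^2\times I$, its base has at least three boundary components and cone points in total.

\begin{lemma}
\label{lemma: prime}
If $L$ is prime, then every Seifert piece is admissible.
\end{lemma}

\begin{proof}
Suppose that the fibre is a meridian on a link torus. Take an arc in the base, with both ends on the corresponding boundary circle, which separates the circle of one cut torus from the remaining circles and cone points. The vertical annulus over this arc is essential in $X$ and has meridional boundary. Hence $L$ is composite.
\end{proof}

We treat the two kinds of admissible piece in turn.

\begin{proposition}
\label{prop: seifert}
Let $Y$ be an admissible Seifert piece. Then each $\pi_1(T)\to G_Y$ is injective, and $\Omega_Y$ has a $G_Y$-invariant circular order which each meridian $\mu_j$ on $\partial Y$ rotates by $r_j$.
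\end{proposition}

\begin{proof}
The group $\pi_1(Y)$ is generated by the central fibre class $h$, elements $x_i$ for the exceptional fibres, $y_j$ for the link tori, and $d_1,\dots,d_b$ for the cut tori, where $b\geq1$. The remaining relations are $x_i^{a_i}=h^{b_i}$ and $\prod x_i\prod y_j\prod d_l=1$. By admissibility, $\mu_j=y_j^{p_j}h^{q_j}$ with $p_j\neq0$.

The quotient $Q=G_Y/\langle h\rangle$ is the group of a planar $2$-orbifold with $b$ boundary circles and with cone points of orders $a_i$ and $n_j|p_j|$. The image of $\mu_j$ has order $n_j$ in $\langle y_j\rangle\cong\Z/(n_j|p_j|)$. There are at least three boundary circles and cone points in total. So this orbifold is either hyperbolic with geodesic boundary, or is $D^2(2,2)$. In both cases each $d_l$ has infinite order in $Q$.

The element $h$ has infinite order in $G_Y$. Indeed, there is a homomorphism $G_Y\to\Q$ with $h\mapsto1$, $x_i\mapsto b_i/a_i$ and $y_j\mapsto-q_j/p_j$, since the value on $d_1$ can be chosen to satisfy the product relation. Thus each $\langle h,d_l\rangle$ is free abelian of rank two, which proves injectivity. Moreover $\Omega_Y=\bigsqcup_l Q/\langle d_l\rangle$.

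Now $Q$ is the free product of a free group of rank $b-1$ with the cyclic groups $\langle x_i\rangle$ and $\langle y_j\rangle$. View it as the fundamental group of a graph of groups with trivial edge groups. The graph has a central vertex with trivial group, $b-1$ loops at that vertex, and one pendant vertex for each finite cyclic factor. Let $\mathcal A$ be the Bass--Serre tree. Each $d_l$ acts hyperbolically on $\mathcal A$; let $\xi_l$ be its attracting end.

We claim that the equivariant map $g\langle d_l\rangle\mapsto g\xi_l$ from $\Omega_Y$ to the ends of $\mathcal A$ is injective. Suppose that $g\xi_l=\xi_{l'}$. Edge stabilisers are trivial, so the stabiliser of this end is infinite cyclic. Hence $gd_lg^{-1}$ and $d_{l'}$ have a common positive power. In the hyperbolic case they then translate along the same boundary geodesic of the universal cover, so $l=l'$ and $g\in\langle d_l\rangle$. For $D^2(2,2)$, the group $Q$ is infinite dihedral and every element outside $\langle d_1\rangle$ inverts $d_1$, so the conclusion is the same.

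It remains to choose orders at the vertices. At a central vertex, choose any circular order. At a pendant vertex the edges form a copy of the cyclic vertex group, and we choose a translation-invariant order. For $\langle y_j\rangle$, choose it by Lemma \ref{lemma: cyclic} so that $\mu_j$ rotates the edges by $r_j$. Extend these choices equivariantly and apply Lemma \ref{lemma: tree}. The resulting order on the ends restricts to $\Omega_Y$. As in the proof of that lemma, $\mu_j$ rotates the orbit of any end by $r_j$, in particular the orbit of $\xi_1$.
\end{proof}

\begin{proposition}
\label{prop: hyperbolic}
Let $Y$ be an admissible hyperbolic piece. Then each $\pi_1(T)\to G_Y$ is injective, and $\Omega_Y$ has a $G_Y$-invariant circular order which each meridian $\mu_j$ on $\partial Y$ rotates by $r_j$.
\end{proposition}

\begin{proof}
We first construct a plane on which $G_Y$ acts. On the link torus of $K_j$, take the slope $\mu_j$ with cone order $n_j$. By admissibility,
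\[
N_j=n_j|\mu_j\cdot\delta_j|\geq2 .
\]
On a cut torus $T$, take any slope $\alpha_T$ with $|\alpha_T\cdot\delta_T|\geq2$, with cone order equal to the order of $\psi(\alpha_T)$. Let $\mathcal O$ be the resulting closed orbifold. The restriction of $\psi$ to $\pi_1(Y)$ induces a homomorphism $\pi_1(\mathcal O)\to\Z/n$ which is injective on every local group. Its kernel defines a finite manifold cover $N$, so Proposition \ref{prop: flows} applies. The group $\pi_1(\mathcal O)$ acts on the plane $\Pi$, preserving its orientation and its stable foliation.

Let $Z\subset\Pi$ be the non-empty set of lifts of the cores attached to the cut tori. It is closed and discrete, because a compact subset of $\Pi$ lifts to a compact subset of $\widetilde N$, which meets only finitely many of these lifts. The interior of $O_Y$ is the complement in $\mathcal O$ of those cores. It is therefore covered by the part of $\widetilde N$ lying over $\Pi\setminus Z$.

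Let $D$ be the universal cover of $\Pi\setminus Z$, an oriented plane. The universal cover of the interior of $O_Y$ is then an $\R$-bundle over $D$. So $G_Y$ acts on $D$ by orientation-preserving homeomorphisms, each covering a homeomorphism of the pair $(\Pi,Z)$.

For $z\in Z$, let $B$ be a closed disc neighbourhood of $z$ with $B\cap Z=\{z\}$. A {\it cusp} over $z$ is a component of the preimage of $B\setminus\{z\}$ in $D$, considered up to shrinking $B$. A loop around $z$ has infinite order in $\pi_1(\Pi\setminus Z)$, so each cusp is represented by a properly embedded half-plane.

\begin{claim}
Each $\pi_1(T)\to G_Y$ is injective, and $\Omega_Y$ is equivariantly identified with the set of cusps.
\end{claim}

\begin{proof}
A component of the preimage of $T$ in $\widetilde N$ is a cylinder surrounding the flow line over some $z\in Z$. Its fundamental group is generated by a loop around $z$. That loop has infinite order in $\pi_1(\Pi\setminus Z)$, so the cylinder lifts to planes in the universal cover of $O_Y$. This proves injectivity. The planes correspond to the lifts of a small punctured disc transverse to the flow line, and hence to the cusps over $z$.
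\end{proof}

Finitely many distinct cusps are represented by disjoint properly embedded half-planes in the oriented plane $D$. Such half-planes are circularly ordered, and shrinking them does not change the order. This defines a $G_Y$-invariant circular order $c_0$ on $\Omega_Y$. We now modify it to obtain the right rotation numbers.

Let $s\in\Pi$ be a lift of $K_j$. By Proposition \ref{prop: flows}(2), its stable leaf is a closed, simply connected subset of $\Pi$ which misses $Z$. Each component of its preimage in $D$ is therefore a properly embedded union of $N_j$ rays with a common endpoint. We call such a component a {\it star of type $j$}. Distinct stars are disjoint, again by Proposition \ref{prop: flows}(2), and $G_Y$ permutes the stars of each type transitively.

A star $S$ of type $j$ divides $D$ into $N_j$ {\it sectors}. The orientation of $D$ gives these a circular order $c_S$, and identifies them with $\Z/N_j$ up to translation. Every cusp lies in a single sector, since $B$ can be chosen to miss the closed leaf below $S$. Let $\sigma_S$ be the resulting map from $\Omega_Y$ to the set of sectors. Say that $S$ {\it splits} a triple of cusps if $\sigma_S$ is injective on it.

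\begin{claim}
\label{claim: stars}
A triple of cusps is split by at most one star. If $S$ splits it, then $c_0$ and $\sigma_S^*c_S$ agree on it.
\end{claim}

\begin{proof}
Suppose that $S$ splits the triple, and let $S'$ be another star. Then $S'$ lies in one sector $A$ of $S$. The set $D\setminus A$ is connected and misses $S'$, so it lies in one sector of $S'$. It contains at least two of the three cusps, so $S'$ does not split the triple. For the second statement, half-planes lying in distinct sectors are circularly ordered in the same way as those sectors.
\end{proof}

The element $\mu_j$ generates the local group along a lift of $K_j$. It thus preserves a star of type $j$, and acts near its centre as a rotation of order $n_j$. On the sectors it acts as translation by an element $t_j\in\Z/N_j$ of order $n_j$.

By Lemma \ref{lemma: cyclic}, there is a translation-invariant circular order on $\Z/N_j$ which $t_j$ rotates by $r_j$. Being translation-invariant, it defines a new circular order $c_S'$ on the sectors of every star $S$ of type $j$. The family $\{c_S'\}$ is $G_Y$-invariant, because $G_Y$ preserves the orientation of $D$. Put
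\[
c=c_0+\sum_S\sigma_S^*(c_S'-c_S).
\]
The term indexed by $S$ vanishes on every triple which $S$ does not split. By Claim \ref{claim: stars}, at most one term of the sum is non-zero on a given triple. Hence $c$ is a well-defined $G_Y$-invariant cocycle. It equals $\sigma_S^*c_S'$ on a triple split by $S$, and equals $c_0$ on a triple split by no star. So $c$ is a circular order.

Finally, let $S$ be the star of type $j$ preserved by $\mu_j$. The $\mu_j$-orbit of any cusp consists of $n_j$ cusps in distinct sectors of $S$, and $c$ orders them according to $c_S'$. Therefore $\mu_j$ rotates $\Omega_Y$ by $r_j$.
\end{proof}

We can now assemble the pieces.

\begin{proposition}
\label{prop: assemble}
Let $X'$ be a connected union of admissible pieces. Then the group of each cut torus in $X'$ injects into $G_{X'}$, and there is a homomorphism $\rho:G_{X'}\to\HS$ such that:
\begin{enumerate}
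\item[{\rm (1)}] $\rho(\mu_j)$ has rotation number $r_j$ for each link torus $\partial N(K_j)\subset X'$;
\item[{\rm (2)}] $\rho(\pi_1(T))$ has a fixed point for each cut torus $T\subset X'$, including those in $\partial X'$;
\item[{\rm (3)}] the kernel of $\rho$ is contained in a subgroup isomorphic to $\Z^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply van Kampen's theorem and the injectivity statements of Propositions \ref{prop: seifert} and \ref{prop: hyperbolic}. They show that $G_{X'}$ is the fundamental group of a graph of groups, with a vertex group $G_Y$ for each piece and an edge group $\Z^2$ for each interior cut torus. For each cut torus $T\subset\partial X'$, add a pendant edge whose edge group and outer vertex group are both $\pi_1(T)$. This does not change the fundamental group.

In the Bass--Serre tree, the set of edges at the vertex stabilised by $G_Y$ is $\Omega_Y$ as a $G_Y$-set. Give it the circular order of Proposition \ref{prop: seifert} or \ref{prop: hyperbolic}, and extend equivariantly. The added vertices have valence one, so there is nothing to choose at them.

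By Lemma \ref{lemma: tree}, the countable set $E$ of all edges has a $G_{X'}$-invariant circular order, and each $\mu_j$ rotates $E$ by $r_j$. Let $\rho$ be the dynamic realisation. Then (1) holds. Each $\pi_1(T)$ fixes an edge, which gives (2). The kernel of $\rho$ fixes every edge, which gives (3).
\end{proof}

\section{Proofs of the main results}
\label{sec: proofs}

We first derive Corollary \ref{cor: families} and Theorem \ref{thm: ade} from Theorem \ref{thm: main}.

\begin{proof}[Proof of Corollary \ref{cor: families}]
In case (1), the Seifert pieces are admissible by Lemma \ref{lemma: prime}. The hyperbolic JSJ pieces are the mapping tori of the first return maps on the pseudo-Anosov parts of the monodromy. Give them their suspension flows. On each link torus the fractional Dehn twist coefficient is non-zero, so the degeneracy slope is not the meridian.

In case (2), the Heegaard torus cuts $X$ into two mapping tori, each with fibre a disc with at least two holes. Cut further along the suspensions of the canonical reduction systems. Each piece is then the mapping torus of a periodic or pseudo-Anosov homeomorphism of a surface of negative Euler characteristic. This surface meets the link tori in meridians, and it is transverse to the Seifert fibration or to the flow. Hence every piece is admissible.

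In case (3), every piece is admissible by Lemma \ref{lemma: prime}. So Theorem \ref{thm: main} applies in all three cases.

In case (3), $\Sigma_\psi(L)$ is a graph manifold, and it is irreducible because $L$ is prime (see \cite[\S1]{BGH3}). For such manifolds, $LO$, $CTF$ and $NLS$ are equivalent \cite{BC17,HRRW}. A graph link which is not toroidal is a Seifert link, and Conjecture \ref{conj: ade} holds for those by \cite[Theorem 1.3]{BGH3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ade}]
The double branched cover of an $ADE$ link has finite fundamental group \cite[\S2]{BGH3}, so it is not $LO$. Suppose then that $L$ is not an $ADE$ link. If $X$ is Seifert fibred, every $\Sigma_\psi(L)$ is $LO$ by \cite[Theorem 1.3]{BGH3}. If $X$ is hyperbolic, the same holds by \cite[Theorem 1.2 and Example 1.3]{BGH2}. So assume that $L$ is toroidal.

Since $L$ is fibred and strongly quasipositive, its open book supports the tight contact structure on $S^3$, after mirroring if necessary \cite{He,BI}. Its monodromy is therefore right-veering \cite[Theorem 1.1]{HKM}. A right-veering monodromy, reducible or not, has strictly positive fractional Dehn twist coefficient at each boundary component lying on a pseudo-Anosov part; see \cite[Proposition 3.1 and \S3.4]{HKM} or \cite[Theorem 5.7]{IK}. Corollary \ref{cor: families}(1) now applies.
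\end{proof}

It remains to prove Theorems \ref{thm: main} and \ref{thm: one side}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\rho:G_X\to\HS$ be given by Proposition \ref{prop: assemble}, and regard it also as a representation of $\pi_1(X)$. The meridians form a basis of $H_1(X)$, so there is a homomorphism $\phi:\pi_1(X)\to\Q$ with $\phi(\mu_j)=r_j$. It is congruent to $\psi/n$ mod $1$, and therefore $\phi^{-1}(\Z)=\ker\psi$.

Lemma \ref{lemma: lift} gives a lift $\sigma:\ker\psi\to\HZ$ of $\rho$ which kills all conjugates of the $\mu_j^{n_j}$. These conjugates generate the kernel of $\pi_1(X)\to G_X$. Hence $\sigma$ descends to a homomorphism
\[
\bar\sigma:\pi_1(\Sigma_\psi(L))\longrightarrow\HZ\leq\mathrm{Homeo}_+(\R).
\]
Its kernel lies in the kernel of $\rho$ on $G_X$, so it is free abelian by Proposition \ref{prop: assemble}(3). Thus both the kernel and the image of $\bar\sigma$ have left-invariant total orders, and so does their extension $\pi_1(\Sigma_\psi(L))$. This group is non-trivial, since it has finite index in $G_X$, which contains $\Z^2$.
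\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: one side}]
Let $T=\partial V_1=\partial V_2$ and let $\psi$ be the canonical epimorphism. Let $\lambda_i\subset T$ bound a meridian disc of $V_i$, so that $\lambda_1,\lambda_2$ form a basis of $\pi_1(T)$. Write $w_i$ for the total winding number of $L\cap V_i$ in $V_i$. With suitable orientations, $\psi(\lambda_i)=w_i$ mod $n$. In particular $\psi(\lambda_1)=0$.

As $T$ is incompressible in $X$, each $V_i$ contains a component of $L$. Its preimage $M_i$ in $\Sigma_n(L)$ is therefore connected. Since $L$ is prime and $T$ is essential, the equivariant sphere and loop theorems show that $\Sigma_n(L)$ is irreducible and that the preimage $\widetilde T$ of $T$ is incompressible (cf. \cite[\S10]{BGH1}).

The surface $\widetilde T$ has $\gcd(w_2,n)$ components. If there is more than one, then each is non-separating, so $b_1(\Sigma_n(L))>0$ and $\Sigma_n(L)$ is $LO$. Assume then that $\gcd(w_2,n)=1$. Now $M_1$ and $M_2$ are knot manifolds. The classes $\tilde\lambda_1=\lambda_1$ and $\tilde\lambda_2=n\lambda_2$ form a basis of $\pi_1(\widetilde T)$, so the lifted slopes are at distance one, as in \cite{BGH4}.

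\begin{claim}
\label{claim: one}
The slope $\tilde\lambda_1$ is $LO$-detected in $M_1$.
\end{claim}

\begin{proof}
The preimage of a meridian disc of $V_1$ is an oriented surface in $M_1$ whose boundary is $n$ coherently oriented copies of $\tilde\lambda_1$. Intersection with it gives a homomorphism $\pi_1(M_1)\to\Z$ which vanishes on $\tilde\lambda_1$ but not on $\tilde\lambda_2$. Let $\Z$ act on $\R$ by translations and apply Lemma \ref{lemma: detect}.
\end{proof}

\begin{claim}
\label{claim: two}
The slope $\tilde\lambda_1$ is $LO$-detected in $M_2$.
\end{claim}

\begin{proof}
Let $X'=X\cap V_2$, and take $\rho$ from Proposition \ref{prop: assemble}. The manifold $X'$ is the exterior of the link formed by $L\cap V_2$ and the core of $V_1$, and $\lambda_1$ is a meridian of that core. Define $\phi:\pi_1(X')\to\Q$ by $\phi(\lambda_1)=0$ and by $\phi(\mu_j)=1/n$ for $K_j\subset V_2$. Then $\phi\equiv\psi/n$ mod $1$, and $\phi(\lambda_2)=w_2/n$.

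By Proposition \ref{prop: assemble}(2), both $\rho(\lambda_1)$ and $\rho(\lambda_2)$ have rotation number zero. So Lemma \ref{lemma: lift} applies. It gives a lift $\tilde\rho$ with $\tau(\tilde\rho(\lambda_1))=0$ and $\tau(\tilde\rho(\lambda_2))=k$ for some $k\in\Z$. As in the previous proof, $\sigma$ descends to $\pi_1(M_2)$, and
\[
\tau(\sigma(\tilde\lambda_1))=0,\qquad \tau(\sigma(\tilde\lambda_2))=nk-w_2 .
\]
The second number is non-zero, because $n\geq2$ is coprime to $w_2$. Lemma \ref{lemma: detect} now gives the claim.
\end{proof}

By Claims \ref{claim: one} and \ref{claim: two} and Proposition \ref{prop: gluing}, the manifold $\Sigma_n(L)=M_1\cup_{\widetilde T}M_2$ is $LO$.
\end{proof}

\end{document}
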